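\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\cov}{cov}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}


\begin{document}
\title{Higher homotopy groups of spaces of fewnomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the monic polynomials with $d$ distinct non-zero roots whose exponents belong to a given set $A$. Esterov and Lang showed that the Vi\`ete map from this space to the configuration space of $\C^\star$ is onto on fundamental groups when $A$ lies in no proper arithmetic progression.

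We prove an analogue for all homotopy groups. The Vi\`ete map is highly connected if and only if many arithmetic progressions are needed to cover $A$ without covering $\{0,\dots,d\}$, with bounds that do not depend on $d$. In particular, for almost every support with many terms, the homotopy groups of the space of fewnomials agree in any prescribed range with those of the classifying space of the annular braid group. We also prove a Lefschetz theorem for principal $A$-determinants in any number of variables. Both results come from a Zariski theorem for non-generic hyperplanes and from an inequality of Tur\'an type for power sums with gaps.
\end{abstract}

\section{Introduction}

\subsection{The topology of spaces of fewnomials}
A \emph{support of degree $d$} is a set $A$ with $\{0,d\}\subset A\subset[d]:=\{0,\dots,d\}$. Let $\cC_A\subset\C^A$ be the set of polynomials $\sum_{a\in A}c_ax^a$ having $d$ distinct roots in $\C^\star$, and let $\cM_A$ be the set of monic ones. Thus $\cC_A\simeq\C^\star\times\cM_A$. Taking roots identifies $\cM_{[d]}$ with the configuration space $C(\C^\star,d)$. This space is aspherical \cite{FN}, and its fundamental group is the annular braid group $B_d^\star$. For other supports we get the \emph{Vi\`ete map} $\cM_A\hookrightarrow C(\C^\star,d)$.

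The topology of $\cC_A$ is an instance of the problem of Dolgachev and Libgober on complements of discriminants \cite{DL}. Libgober \cite{Lib} asked what $\pi_1(\cC_A)$ is and whether the higher homotopy groups vanish, and he settled the case of trinomials. Esterov and Lang \cite{EL} returned to the problem of finding the homotopy groups of $\cC_A$. They proved that $\pi_1(\cC_A)\to B_d^\star$ is onto exactly when $A$ is \emph{reduced}, that is, when $\gcd(A)=1$. In \cite{EL2} they computed this image for polynomials whose coefficients depend on parameters. In several variables, Forsg{\aa}rd and Matusevich \cite{FM} found conditions under which enlarging the support induces a surjection on $\pi_1$, and asked whether it is an isomorphism.

These general results concern generators of the fundamental group. The obstacle to going further is that $\C^A$ is a coordinate subspace, in very special position with respect to the discriminant. In this paper we show that its failure to be generic is measured, in every degree, by the zeros of linear recurrence sequences.

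\subsection{Main results}
A map is \emph{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. Let $\kappa(A)$ be the supremum of the $k$ for which the Vi\`ete map, or equivalently the inclusion $\cC_A\subset\cC_{[d]}$, is $k$-connected. If $\kappa(A)\geqslant2$, then
\[
\pi_1(\cC_A)\simeq\Z\times B_d^\star\qquad\text{and}\qquad\pi_i(\cC_A)=0\quad\text{for }2\leqslant i<\kappa(A).
\]
Moreover $\cM_A$ has the cohomology of $B_d^\star$, with arbitrary local coefficients, in degrees less than $\kappa(A)$. If $2\leqslant\kappa(A)<\infty$, then $\pi_{\kappa(A)}(\cC_A)$ is the first non-trivial higher homotopy group.

By a \emph{progression} we mean a set $a+m\Z$ with $m\geqslant1$. For supports $A\subset A'$ of degree $d$, let $\cov(A,A')$ be the least number of progressions whose union contains $A$ but does not contain $A'$. This number is infinite only if $A=A'$. Put $\cov(A):=\cov(A,[d])$. The theorem of \cite{EL} then reads: $\kappa(A)\geqslant1$ if and only if $\cov(A)\geqslant2$.

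\begin{Theorem}\label{thm:main}
For every $k$ there is a number $z_k$ such that, for all $d$ and all supports $A\subset A'$ of degree $d$ with $\cov(A,A')>z_k$, the inclusion $\cC_A\subset\cC_{A'}$ is $k$-connected. Conversely, $\kappa(A)<2^{\cov(A)+1}$ for every $A\neq[d]$.

In particular, along any sequence of supports of arbitrary degrees, $\kappa(A)$ tends to infinity if and only if $\cov(A)$ does.
\end{Theorem}

The number $z_k$ is explicit but large. The bounds become polynomial when progressions are replaced with zero sets of recurrences. An \emph{exponential polynomial} on $\Z^n$ is a function
\[
\eta(a)=P_1(a)x_1^a+\dots+P_j(a)x_j^a,
\]
where the $x_i\in(\C^\star)^n$ are distinct and the $P_i$ are non-zero polynomials. This expression is unique. We say that $\eta$ has $j$ \emph{terms}, \emph{degree} $\max\deg P_i$, and \emph{size} the larger of these two numbers. It is an \emph{exponential sum} if its degree is $0$. For $n=1$, exponential polynomials are linear recurrence sequences, of \emph{order} $\sum(1+\deg P_i)$.

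\begin{Theorem}\label{thm:bounds}
Let $A\neq[d]$ be a support of degree $d$.

\textup{(a)} If no non-zero linear recurrence sequence of order at most $(k+2)^4$ vanishes on $A$, then $\kappa(A)\geqslant k$.

\textup{(b)} If a non-zero exponential sum with $j$ terms vanishes on $A$, then $\kappa(A)<2j$.

\textup{(c)} If $A\setminus\{0,d\}$ contains $r$ consecutive integers, then $\kappa(A)\geqslant r-1$.

\textup{(d)} One has $\kappa(A)\leqslant\#A-2$.
\end{Theorem}

For instance, if $A\neq[d]$ consists of $0$, $d$ and $r$ consecutive integers in between, then $\kappa(A)$ is $r-1$ or $r$, however large $d$ is. High connectivity is also the typical behaviour, so that Libgober's second question has a positive answer in an asymptotic sense.

\begin{Corollary}\label{cor:random}
Fix $k$. Among the supports of degree $d$ with $N+2$ elements, the proportion of those with $\kappa(A)\geqslant k$ tends to $1$ as $N\to\infty$, uniformly in $d>N$.
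\end{Corollary}

The method works in any number of variables. Let $A\subset\Z^n$ be finite, with convex hull $P$. We now write $\cC_A\subset\C^A$ for the complement of the principal $A$-determinant, that is, for the space of non-degenerate Laurent polynomials (see Section \ref{sec:nondeg}). The relative interior of a face $\Phi$ of $P$ is denoted by $\Phi^\circ$. The polytope $P$ counts as one of its faces.

\begin{Theorem}\label{thm:multi}
For every $n$ there is a constant $c_n$ with the following property. Let $\Phi$ be a face of $P$ and let $\Lambda\subset\Z^n$ be an affine lattice with the same real affine span as $\Phi$. Assume that no non-zero exponential polynomial on $\Lambda$ of size at most $(k+2)^{c_n}$ vanishes on $A\cap\Lambda\cap\Phi^\circ$. Then the inclusion $\cC_A\subset\cC_{A\cup(\Lambda\cap\Phi^\circ)}$ is $k$-connected.
\end{Theorem}

\begin{Remark}
$\mathbf{1.}$ Applied to one face after another, Theorem \ref{thm:multi} compares $\cC_A$ with $\cC_{P\cap\Z^n}$, or with the face saturation of \cite{FM}. For $k\geqslant2$ and under our hypothesis, it gives the isomorphism of fundamental groups asked about there.

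$\mathbf{2.}$ A non-zero exponential polynomial of size $R$ cannot vanish on a box with $R(R+1)$ lattice points on each side, since it satisfies a recurrence of that order in each variable. Hence, for the large dilates of a fixed polytope, a number of monomials independent of the dilation factor gives a $k$-connected inclusion $\cC_A\subset\cC_{P\cap\Z^n}$.
\end{Remark}

\subsection{Techniques and perspectives}
We add exponents to $A$ one at a time, so we have to deal with a non-generic hyperplane section. The theorems of Zariski type in \cite{HL,GM} require a generic hyperplane, or replace it with a neighbourhood. Non-generic sections and pencils were studied by Bessis \cite{Be} and Tib\u{a}r \cite{Ti}, among others. We use a criterion that involves only the smooth points of the hypersurface. Here is its projective form.

\begin{Theorem}\label{thm:zariski}
Let $\Delta\subset\PP^N$ be any hypersurface and let $1\leqslant r\leqslant N$. Let $H$ be a hyperplane that does not belong to the $r$-th secant variety of the dual of $\Delta$, that is, to the closure of the union of the spans of $r$ tangent hyperplanes to $\Delta$. Then $H\setminus\Delta\subset\PP^N\setminus\Delta$ is $(r-1)$-connected.
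\end{Theorem}

The bound is attained by the coordinate hyperplanes of $\PP^r$ and a general $H$. For a discriminant, a sum of $r$ conormal vectors is an exponential sum with $r$ terms. A weighted affine form of Theorem \ref{thm:zariski} therefore reduces our problem to bounding the value of such a sum at a missing exponent by its values on $A$. For consecutive exponents this is a qualitative form of Tur\'an's first main theorem \cite{Tu}. We extend it to sets with gaps by means of Wronskians, in the spirit of \cite{VP,BM}. Progressions then enter through Schmidt's uniform version of the Skolem--Mahler--Lech theorem \cite{Sch}. The converse bounds rest on an idea of Gabber and Loeser \cite{GL}: twisting by local systems of rank one detects constructible complexes on a torus.

We do not determine $\kappa(A)$ exactly. For $k=1$ the results of \cite{EL,FM} are sharper than ours, and we do not settle Libgober's questions for small supports such as tetranomials.

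\subsection{Organisation of the paper}
Section \ref{sec:settings} collects the results that we quote. Section \ref{sec:zariski} treats hyperplane sections and Section \ref{sec:turan} treats power sums. They are combined in Section \ref{sec:proofs} to prove the statements on fewnomials.

\section{Settings}\label{sec:settings}

\subsection{Exponential polynomials}
We use the following theorem of Schmidt \cite{Sch}.

\begin{Proposition}\label{prop:schmidt}
For every $R$ there is a number $Z(R)$ such that the zero set in $\Z$ of a complex linear recurrence sequence of order at most $R$ is a union of at most $Z(R)$ points and progressions.
\end{Proposition}

By \cite{AV}, one can take $Z(R)$ doubly exponential in $R$. We say that an exponential polynomial \emph{vanishes near} $b\in\Z^n$ if it vanishes on $b+M\Z^n$ for some $M\geqslant1$.

\begin{Lemma}\label{lem:prime}
The exponential polynomials that vanish near $b$ form a prime ideal. It contains no non-zero polynomial.
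\end{Lemma}

\begin{proof}
Only primality needs a proof. Suppose that $\eta_1\eta_2$ vanishes on $b+M\Z^n$, and let $x_i$ run over the points that occur in $\eta_1$ and $\eta_2$. After replacing $M$ with a multiple, the group $\Gamma$ generated by the $x_i^M$ is torsion-free. The functions $a\mapsto\eta_l(b+Ma)$ lie in the group algebra of $\Gamma$ over $\C[a]$, which is a domain. So one of them is zero.
\end{proof}

\subsection{Non-degenerate polynomials}\label{sec:nondeg}
Let $A\subset\Z^n$ be finite, with convex hull $P$. For $f=\sum c_ax^a\in\C^A$ and a face $\Gamma$ of $P$, put $f_\Gamma:=\sum_{a\in\Gamma}c_ax^a$. A \emph{singular zero} of $f_\Gamma$ is a point of $(\C^\star)^n$ where $f_\Gamma$ and all the $x_i\partial_if_\Gamma$ vanish. The polynomial $f$ is \emph{non-degenerate} if no $f_\Gamma$ has a singular zero. The set $\cC_A$ of such $f$ is the complement of a hypersurface, defined by the principal $A$-determinant \cite[Ch.~10]{GKZ}. For a support of degree $d$ we recover the space of the introduction. If $A\subset A'\subset P$, then $\cC_A=\cC_{A'}\cap\C^A$.

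We also need the orbit decomposition of a toric variety \cite[Ch.~5]{GKZ}. Every non-zero limit of vectors $\mu\,(x^a)_{a\in A}$, with $\mu\in\C$ and $x\in(\C^\star)^n$, has the following form. There are a face $\Gamma$, a point $y\in(\C^\star)^n$ and $\mu'\neq0$ such that its entries are $\mu'y^a$ for $a\in\Gamma$ and $0$ for $a\notin\Gamma$.

\subsection{Two topological tools}
The first is the Lefschetz theorem of Goresky and MacPherson \cite[Part II, \S\S1.1--1.2]{GM}.

\begin{Proposition}\label{prop:GM}
Let $X$ be a smooth connected complex variety and $\pi:X\to\PP^N$ a morphism with finite fibres. Let $G\subset\PP^N$ be any linear subspace of codimension $c$, and $G_\delta$ its $\delta$-neighbourhood in the Fubini--Study metric. For all small $\delta>0$, the inclusion $\pi^{-1}(G_\delta)\subset X$ is $(\dim X-c)$-connected.
\end{Proposition}

The second allows us to argue with some coefficients frozen.

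\begin{Lemma}\label{lem:glue}
Let $X\subset\C^m\times\C^N$ be open, let $H\subset\C^N$ be a linear subspace, and put $X_0:=X\cap(\C^m\times H)$. If the inclusion $X_0\subset X$ is $k$-connected over each point of $\C^m$, then it is $k$-connected.
\end{Lemma}

\begin{proof}
Let $\mathcal E$ be the space of paths $\gamma:[0,1]\to X$ that have constant projection to $\C^m$ and end in $X_0$. It deformation retracts to the constant paths, a copy of $X_0$. It is open in a Banach space, on which $\gamma\mapsto\gamma(0)$ is a continuous linear surjection onto $\C^m\times\C^N$. Hence $\gamma\mapsto\gamma(0)$ is a Serre microfibration $\mathcal E\to X$. Its fibres are the homotopy fibres of the inclusions over the points of $\C^m$, so they are $(k-1)$-connected. A Serre microfibration with $(k-1)$-connected fibres is $k$-connected, by the extension of a lemma of Weiss in \cite[Proposition 2.6]{GRW}.
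\end{proof}

\section{Non-generic hyperplane sections}\label{sec:zariski}

\begin{Proposition}\label{prop:zariski}
Let $\Delta\subset\C^N$ be an algebraic hypersurface, let $\omega_1,\dots,\omega_N$ be positive integers and let $1\leqslant r<N$. Assume that there is a constant $C$ with the following property. For every $T\geqslant1$ and every sum $\xi=\sum\xi_i\,dz_i$ of at most $r$ covectors, each conormal to $\Delta$ at some smooth point of the polydisc $\{|z_i|<T^{\omega_i}\}$, one has
\begin{equation}\label{eq:secant}
T^{\omega_N}|\xi_N|\leqslant C\max_{i<N}T^{\omega_i}|\xi_i|.
\end{equation}
Then the inclusion of $X_0:=\{z_N=0\}\setminus\Delta$ in $X:=\C^N\setminus\Delta$ is $(r-1)$-connected.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:zariski}]
Pass to cones in $\C^{N+1}$, with $H=\{z_{N+1}=0\}$ and all weights equal to $1$. The cone over the secant variety is closed and does not contain $dz_{N+1}$. So \eqref{eq:secant} holds on it by compactness. Taking the quotient by $\C^\star$ does not change the connectivity of the inclusion.
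\end{proof}

\subsection{The locus of non-transversality}
We keep the hypotheses of Proposition \ref{prop:zariski}. Let $F_0$ be a reduced equation of $\Delta$, of weighted degree $D$. On the space $E:=\C^{N+1}$ with coordinates $(t,q_1,\dots,q_N)$, consider the polynomial
\[
F(t,q):=t^DF_0(q_1/t^{\omega_1},\dots,q_N/t^{\omega_N}).
\]
It is homogeneous for the weights $(1,\omega_1,\dots,\omega_N)$, and $F(t,\cdot)\not\equiv0$ for every $t$. Put $H:=\{q_N=0\}\subset E$ and $g_i:=F^{-1}\partial F/\partial q_i$.

Let $\Sigma$ be the set of points of $H$ near which the ratio
\begin{equation}\label{eq:ratio}
|g_N|\big/\big(1+|g_1|+\dots+|g_{N-1}|\big)
\end{equation}
is unbounded. Equivalently, $p\in\Sigma$ if $p\in H$ and $(p,[0:\dots:0:1])$ lies in the closure of the graph of the rational map $[1:g_1:\dots:g_N]$. So $\Sigma$ is a closed algebraic set. It is invariant under the weighted action of $\C^\star$.

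We will show that $\Sigma$ is small. The following isotropy property of limits of logarithmic differentials goes back to Kashiwara \cite{Ka}. We include a proof of the form that we need.

\begin{Lemma}\label{lem:isotropy}
Let $Y\subset E$ be an irreducible subvariety, $\rho:\widetilde E\to E$ an \'etale morphism, and $s_0,\dots,s_m$ invertible regular functions on $\widetilde E$. A general point $p\in Y$ has the following property. If $\rho(p_\nu)\to p$, if $\lambda_{i,\nu}\to0$ for all $i$, and if the covectors $\sum_i\lambda_{i,\nu}\,d\log s_i(p_\nu)\in E^*$ converge, then their limit vanishes on $T_pY$.
\end{Lemma}

\begin{proof}
Consider the morphism
\[
\psi=(\rho,\lambda,\xi):\widetilde E\times\C^{m+1}\to E\times\C^{m+1}\times E^*,\qquad\xi:=\sum\lambda_i\,d\log s_i.
\]
By resolution of singularities, $\psi$ is birationally equivalent to a proper morphism $\bar\psi$ from a smooth variety, such that the preimage of $Y\times\{0\}\times E^*$ is a union of smooth divisors $D_j$. The image of $\bar\psi$ is the closure of that of $\psi$. So each limit in the statement is the value of $\xi$ at a point of some $D_j$ above $p$.

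The regular $1$-form $\langle\xi,d\rho\rangle$ equals $\sum\lambda_i\,ds_i/s_i$. Near a general point of $D_j$, let $y$ be an equation of $D_j$. Each $s_i$ is a unit times a power of $y$, and $y$ divides each $\lambda_i$. Hence the form restricts to zero on $D_j$. By generic smoothness, all the maps $D_j\to Y$ are submersive above a general $p$. The lemma follows.
\end{proof}

\begin{Lemma}\label{lem:codim}
Every component of $\Sigma$ has codimension greater than $r$ in $E$.
\end{Lemma}

\begin{proof}
Suppose that a component $Y$ has codimension $c\leqslant r$. Choose a vector $e$ with $dt(e)=0$ such that $s\mapsto F(p+se)$ is not identically zero for general $p\in Y$. For $p'$ in a dense Zariski-open subset of $\{tF\neq0\}$, the polynomial $s\mapsto F(p'+se)$ has constant degree $m$ and simple roots. Ordering them defines an \'etale morphism $\widetilde E\to E$ with invertible functions $s_1,\dots,s_m$. Put $s_0:=t$. For $i\geqslant1$, differentiating $F(p'+s_ie)=0$ shows that $ds_i$ is proportional to $dF$ at the point $p'+s_ie$, where $\partial_eF\neq0$.

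Take a general $p\in Y$. By the definition of $\Sigma$, there is a sequence $p_\nu\to p$ in the above open set along which $\mu:=1/g_N\to0$ and $\mu g_i\to0$ for $i<N$. Euler's identity and $q_N\to0$ give
\[
\epsilon:=\mu\,t\,\partial_tF/F=\mu D-\sum_i\omega_iq_i\,\mu g_i\longrightarrow0.
\]
Thus $\mu\,d\log F-\epsilon\,d\log t\to dq_N$. Order the roots so that $s_1,\dots,s_l$ are those that tend to $0$. By the Weierstrass preparation theorem, $F/(s_1\cdots s_l)$ is an invertible holomorphic function near $p$. Therefore $dq_N$ is the limit of covectors
\[
\xi_\nu=\sum_{i=0}^l\lambda_{i,\nu}\,d\log s_i(p_\nu),\qquad\lambda_{i,\nu}\to0.
\]

We now reduce the number of summands. Let $V\subset E$ be a complement to $T_pY$, so that $\dim V=c$. For each $\nu$, choose among the restrictions of $d\log s_0,\dots,d\log s_l$ to $V$ a basis of their span whose determinant has the largest modulus. By Cramer's rule, every one of these restrictions has coordinates of modulus at most $1$ in this basis. So there are covectors
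\[
\xi'_\nu=\sum_{i=0}^l\lambda'_{i,\nu}\,d\log s_i(p_\nu),\qquad\lambda'_{i,\nu}\to0,
\]
with at most $c$ non-zero summands, such that $\xi'_\nu|_V=\xi_\nu|_V$.

The sequence $\xi'_\nu$ is bounded. Otherwise a limit of $\xi'_\nu/|\xi'_\nu|$ would vanish on $V$, and also on $T_pY$ by Lemma \ref{lem:isotropy}. By the same lemma, any limit of the $\xi'_\nu$ vanishes on $T_pY$, and it agrees with $dq_N$ on $V$. Since $Y\subset H$, the covector $dq_N$ also vanishes on $T_pY$. Hence $\xi'_\nu\to dq_N$.

Restrict $\xi'_\nu$ to the slice $t=t_\nu:=t(p_\nu)$. The summand with $i=0$ disappears. What remains is a sum of at most $r$ covectors conormal to $\{F(t_\nu,\cdot)=0\}$ at smooth points, and these points stay bounded as $\nu\to\infty$. The substitution $q_i=t_\nu^{\omega_i}z_i$ turns it into a covector $\xi$ as in Proposition \ref{prop:zariski}, with $T=C'/|t_\nu|$ for a large constant $C'$. Moreover $T^{\omega_i}|\xi_i|$ is $C'^{\omega_i}$ times the modulus of the coefficient of $dq_i$ in $\xi'_\nu$. So the right side of \eqref{eq:secant} tends to $0$ while the left side does not. This is a contradiction.
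\end{proof}

\subsection{Retraction to the hyperplane}

\begin{proof}[Proof of Proposition \ref{prop:zariski}]
By \eqref{eq:secant}, the hyperplane $\{z_N=0\}$ is not a component of $\Delta$. So $X$ and $X_0$ are smooth, connected and non-empty, and we may assume $r\geqslant2$. Let $w$ be a common multiple of the $\omega_i$, and define
\[
\pi:E\setminus\{0\}\to\PP^N,\qquad\pi(t,q):=[t^w:q_1^{w/\omega_1}:\dots:q_N^{w/\omega_N}].
\]
We regard $X$ as a subset of $\{t=1\}$, on which $\pi$ has finite fibres. By Lemma \ref{lem:codim}, the closed set $\pi(\Sigma\setminus\{0\})$ has dimension at most $N-r-1$ in the hyperplane $\pi(H\setminus\{0\})\simeq\PP^{N-1}$. Choose a linear subspace $G$ of this hyperplane, of dimension $r-1$, that avoids it. Put
\[
U:=X\cap\pi^{-1}(G_\delta),\qquad U_0:=U\cap X_0.
\]
By Proposition \ref{prop:GM} in $\PP^N$ and in $\PP^{N-1}$, the inclusions $U\subset X$ and $U_0\subset X_0$ are $(r-1)$-connected for small $\delta$.

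We claim that, for small $\delta$, the inclusion $U\subset X$ is homotopic relative to $U_0$ to a map $h:U\to X_0$. Let $S:=\{\max(|t|,|q_i|^{1/\omega_i})=1\}\subset E$. The set $S_0:=S\cap\pi^{-1}(G)$ is compact and lies in $H\setminus\Sigma$. So the ratio \eqref{eq:ratio} is bounded on a neighbourhood $\Omega$ of $S_0$. On $\{F\neq0\}$ consider the smooth vector field
\[
v:=\frac{\partial}{\partial q_N}-\frac{g_N}{1+\sum_{i<N}|g_i|^2}\sum_{i<N}\bar g_i\frac{\partial}{\partial q_i}.
\]
Both $v$ and $d\log F(v)=g_N/(1+\sum_{i<N}|g_i|^2)$ are bounded on $\Omega\cap\{F\neq0\}$.

For $z\in U$, let $p(0)$ be the unique point of $S$ of the form $(t,t^{\omega_1}z_1,\dots,t^{\omega_N}z_N)$ with $t>0$. Solve the equation $\dot p=-q_N(p(0))\,v(p)$ on $[0,1]$. If $\delta$ is small, then $p(0)$ is close to $S_0$ and $q_N(p(0))$ is small, uniformly in $z$. The solution thus stays in a compact subset of $\Omega$. Along it, $t$ is constant and $\log|F|$ has bounded derivative. So the solution exists up to time $1$ inside $\{tF\neq0\}$, and it ends in $H$. It is constant if $z\in U_0$. Returning to $X$ by $z_i=q_i/t^{\omega_i}$ proves the claim.

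Take a base point in $U_0$. For $i\leqslant r-1$, the surjection $\pi_i(U)\to\pi_i(X)$ factors through $\pi_i(X_0)$. For $i<r-1$, a class in the kernel of $\pi_i(X_0)\to\pi_i(X)$ comes from $U_0$ and is trivial in $U$. Applying $h$ shows that it is trivial in $X_0$.
\end{proof}

\section{Power sums with gaps}\label{sec:turan}

\begin{Definition}\label{def:control}
Let $B\subset\Z^n$ be finite and $b\in\Z^n\setminus B$. We say that $B$ \emph{$r$-controls} $b$ if there is a constant $C$ such that, for all $\lambda_1,\dots,\lambda_r\in\C$ and $x_1,\dots,x_r\in(\C^\star)^n$, the sum $\xi(a):=\sum_i\lambda_ix_i^a$ satisfies
\[
|\xi(b)|\leqslant C\max_{a\in B}\Big(|\xi(a)|\,\max_i|x_i^{b-a}|\Big).
\]
\end{Definition}

This forces $\#B\geqslant r$. Indeed, distinct characters are linearly independent, so some sum with at most $\#B+1$ terms vanishes on $B$ and not at $b$. The basic example is Tur\'an's.

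\begin{Lemma}\label{lem:turan}
For $e\in\Z^n\setminus\{0\}$ and $M\geqslant1$, the set $\{b+je\mid M\leqslant j<M+r\}$ $r$-controls $b$.
\end{Lemma}

\begin{proof}
Put $y_i:=x_i^{-e}$. The remainder of $Y^{M+r-1}$ modulo $\prod(Y-y_i)$ is $\sum_jh_j(y)Y^{M+r-1-j}$, where $M\leqslant j<M+r$ and $h_j$ is a universal homogeneous polynomial of degree $j$. Hence $1=\sum_jh_j(y)y_i^{-j}$ for each $i$, and $\xi(b)=\sum_jh_j(y)\,\xi(b+je)$.
\end{proof}

In general, control can fail only for an algebraic reason of bounded complexity.

\begin{Proposition}\label{prop:gaps}
If $B$ does not $r$-control $b$, then there is an exponential polynomial with at most $r$ terms and of degree at most $\binom r2$ that vanishes on $B$ and does not vanish near $b$.
\end{Proposition}

\begin{proof}
We may assume that $b=0$. Let $\fp$ be the prime ideal of exponential polynomials that vanish near $0$. Let $\K:=\C((t))$, with valuation $v$.

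\textbf{Step 1: a degenerating family.} For every $\varepsilon>0$ there is a sum $\xi$ with $\xi(0)=1$ and $|\xi(a)|<\varepsilon|x_i^a|$ for all $a\in B$ and all $i$. These conditions are semialgebraic. So the $\lambda_i$ and $x_i$ can be chosen to be semialgebraic functions of $\varepsilon$, hence Laurent series in a root $t$ of $\varepsilon$. Discard the $\lambda_i$ that are zero. We obtain $\lambda_i\in\K^\star$ and $x_i\in(\K^\star)^n$ such that, with $u_i:=v(x_i)\in\Z^n$,
\[
\xi(0)=1,\qquad v(\xi(a))>u_i\cdot a\quad\text{for all }a\in B\text{ and all }i.
\]
For some $u$, the sum of the $\lambda_i$ with $u_i=u$ has valuation at most $0$. Replacing every $x_i$ with $t^{-u}x_i$, we arrange that $u=0$. Put $\xi_0(a):=\sum_{u_i=0}\lambda_ix_i^a$. Then
\begin{equation}\label{eq:small}
v(\xi_0(0))\leqslant0,\qquad v(\xi(a))>0\quad\text{for }a\in B.
\end{equation}
If $u_i=0$, write $\bar x_i\in(\C^\star)^n$ for the constant term of $x_i$. Expanding $x_i^a=\bar x_i^a\exp(a\cdot\log(x_i/\bar x_i))$ gives $\xi_0(a)=\sum_l\eta_l(a)t^l$, where the $\eta_l$ are exponential polynomials. Let $\gamma$ be the least $l$ with $\eta_l\notin\fp$. By \eqref{eq:small}, it exists and $\gamma\leqslant0$. We have no bound on the degree of $\eta_\gamma$. To obtain one, we apply a differential operator.

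\textbf{Step 2: the operator.} Regard $a=(a_1,\dots,a_n)$ as indeterminates. Extend $v$ to $\K(a)$ as the Gauss valuation, which on polynomials is the least valuation of a coefficient. Extend $\theta:=t\,d/dt$ by $\theta a=0$. For non-zero $g\in\K(a)$, the element $\theta g/g$ has non-negative valuation, and its reduction modulo $t$ is the constant $v(g)$.

Put $\phi_i:=\lambda_ix_i^a$. Then $\theta\phi_i=h_i\phi_i$, where $h_i\in\C[[t]][a]$ has degree at most $1$ in $a$ and reduces to $v(\lambda_i)+u_i\cdot a$. It follows that $\theta^l\phi_i=Q_{il}\phi_i$ with $Q_{il}\in\K[a]$ of degree at most $l$. For an operator $L\in\K(a)[\theta]$, define $g_i=g_i(L)\in\K(a)$ by $L\phi_i=g_i\phi_i$.

Start with $L=1$. As long as there is an index $j$ with $g_j\neq0$ such that $u_j\neq0$ or $v(g_j\lambda_j)<\gamma$, choose one and replace $L$ with
\[
(\theta-h_j-\theta g_j/g_j)\,L.
\]
The new operator kills $\phi_j$, as well as every $\phi_i$ killed before. So the process stops after choosing a set $J$ of $s\leqslant r$ indices. The final operator $L$ is monic of order $s$ and has two properties.

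First, every $i$ with $g_i\neq0$ satisfies $u_i=0$ and $v(g_i\lambda_i)\geqslant\gamma$.

Second, the coefficients of $L$ have non-negative valuation, and its reduction $\bar L(a,\theta)$ is a product of factors $\theta-e_j-u_j\cdot a$. Here $e_j$ is the value of $v(g_j\lambda_j)$ at the moment when $j$ was chosen. Since $u_j\neq0$ or $e_j<\gamma$, the polynomial $\bar L(a,\gamma)$ is not zero.

\textbf{Step 3: degrees.} Let $W:=\det(Q_{jl})_{j\in J,\,0\leqslant l<s}\in\K[a]$. Evaluating the intermediate operators of Step 2 on the $\phi_j$, $j\in J$, gives a triangular matrix with non-zero diagonal. These operators are monic of orders $0,\dots,s-1$, so $W\neq0$. By Cramer's rule, $WL$ has coefficients in $\K[a]$, and for $i\notin J$
\[
Wg_i=\pm\det(Q_{jl})_{j\in J\cup\{i\},\,0\leqslant l\leqslant s}.
\]
Thus every $Wg_i$ is a polynomial in $a$ of degree at most $\binom r2$. Multiply $W$ by a power of $t$ so that $v(W)=0$, and let $\bar W\in\C[a]\setminus\{0\}$ be its reduction. The operator $WL$ now has coefficients in $\C[[t]][a]$, so it can be evaluated at every $a\in\Z^n$. By the first property,
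\[
WL\,\xi=WL\,\xi_0=\sum_{u_i=0}Wg_i\lambda_i\,x_i^a=\eta(a)\,t^\gamma+O(t^{\gamma+1}),
\]
where $\eta(a)=\sum_{u_i=0}P_i(a)\bar x_i^a$ and $P_i$ is the coefficient of $t^\gamma$ in $Wg_i\lambda_i$. So $\eta$ has at most $r$ terms and degree at most $\binom r2$.

For $a\in B$, the series $WL\,\xi(a)$ has positive valuation by \eqref{eq:small}. Since $\gamma\leqslant0$, we get $\eta(a)=0$. On the other hand, $\eta_l\in\fp$ for $l<\gamma$. Applying $WL$ to $\sum\eta_lt^l$ therefore gives
\[
\eta\equiv\bar W(a)\,\bar L(a,\gamma)\,\eta_\gamma\pmod\fp.
\]
By Lemma \ref{lem:prime}, we conclude that $\eta\notin\fp$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:bounds} and \ref{thm:multi}}\label{sec:proofs}

\subsection{Adding exponents}
All the lower bounds on connectivity follow from the next statement, which we prove at the end of this subsection.

\begin{Proposition}\label{prop:add}
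Let $A\subset\Z^n$ be finite and let $\Phi$ be a face of its convex hull. Let $b\in\Phi^\circ$ be a lattice point outside $A$, and let $B\subset A\cap\Phi^\circ$ be a set that $r$-controls $b$, with $r\geqslant1$. Assume one of the following:

\textup{(i)} $B\subset b+\Z_{>0}\,e$ for some $e\in\Z^n$;

\textup{(ii)} $b+a'-a\in\Phi^\circ$ for all $a,a'\in B$.

\noindent Then the inclusion $\cC_A\subset\cC_{A\cup\{b\}}$ is $(r-1)$-connected.
\end{Proposition}

The hypotheses remain true when points are added to $A$ without changing its convex hull. So several points $b$ can be added one after another.

\begin{proof}[Proof of Theorem \ref{thm:bounds}\,\textup{(a)}, \textup{(c)} and of the first assertion of Theorem \ref{thm:main}]
For (c), the $r$ consecutive integers lie on one side of any $b\in[d]\setminus A$. So Lemma \ref{lem:turan} and Proposition \ref{prop:add}\,(i) apply.

For the other statements, put $r:=k+1$ and $R:=(k+2)^4$. Let $b\in[d]\setminus A$, and put
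\[
B_-:=\{a\in A\mid0<a<b\},\qquad B_+:=\{a\in A\mid b<a<d\}.
\]
If one of these sets $r$-controls $b$, then adding $b$ gives a $k$-connected inclusion by Proposition \ref{prop:add}\,(i). Otherwise Proposition \ref{prop:gaps} gives exponential polynomials $\eta_\pm$ that vanish on $B_\pm$ and do not vanish near $b$. (Take $\eta_\pm=1$ if $B_\pm$ is empty.) The product
\[
\eta(a):=a(a-d)\,\eta_-(a)\,\eta_+(a)
\]
vanishes on $A$ and has order at most $r^2(r^2-r+3)\leqslant R$. By Lemma \ref{lem:prime}, it does not vanish near $b$. In particular it is not zero, which proves (a).

Now let $b\in A'\setminus A$ and suppose that such an $\eta$ exists. Its zero set is a union of at most $Z(R)$ points and progressions. None of the progressions contains $b$, because $\eta$ does not vanish near $b$. Discard the point $b$ if it occurs, and replace each other point with a progression through it that avoids $b$. The resulting progressions cover $A$ and miss $b$, so $\cov(A,A')\leqslant Z(R)$. We can therefore take $z_k:=Z(R)$.
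\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random}]
Put $R:=(k+2)^4$ and $Z:=Z(R)$. Fix $m\geqslant R$ and put $M:=m!$. Let $A=\{0,d\}\cup S$, where $S$ is a uniformly random $N$-subset of $\{1,\dots,d-1\}$. By Chebyshev's inequality, each class modulo $M$ contains at least $N/(2M)$ elements of $S$, with probability tending to $1$ as $N\to\infty$, uniformly in $d$.

Suppose that this holds and that $\kappa(A)<k$. By Theorem \ref{thm:bounds}\,(a), a non-zero sequence of order at most $R$ vanishes on $S$. Its zero set is a union of at most $Z$ points and progressions, and it contains no $R$ consecutive integers. Hence those progressions whose modulus is at most $m$ miss at least $M/R$ classes modulo $M$. For large $N$, it follows that one progression of modulus greater than $m$ contains at least $N/(2RZ)$ elements of $S$. So a proportion at least $(4RZ)^{-3}$ of the triples in $S$ are congruent modulo some integer $q>m$.

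Three distinct random elements of an interval are congruent modulo $q$ with probability at most $q^{-2}$. The expected proportion of such triples is thus at most $\sum_{q>m}q^{-2}\leqslant1/m$. By Markov's inequality, the probability that $\kappa(A)<k$ is at most $(4RZ)^3/m+o(1)$. Finally, $m$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
We may assume that $\dim\Phi\geqslant1$. Put $r:=k+1$ and $S:=A\cap\Lambda\cap\Phi^\circ$. By John's theorem, the affine span of $\Phi$ has a Euclidean metric and a point $o$ such that $\Phi$ contains the ball of radius $1$ about $o$ and lies in the ball of radius $n$. By a packing argument, $S$ splits into at most $(1+4n/\varepsilon)^n$ parts of diameter at most $\varepsilon$, for any $\varepsilon>0$. Call a point $b\in\Lambda$ \emph{central} if $|b-o|\leqslant1/2$.

We first add the central points. Take $\varepsilon=1/3$, so that there are at most $\ell:=(1+12n)^n$ parts. For a central $b\notin A$, each part satisfies condition (ii) of Proposition \ref{prop:add}. Suppose that no part $r$-controls $b$. Apply Proposition \ref{prop:gaps} in the lattice $\Lambda$ to each part, and multiply the results. By Lemma \ref{lem:prime} we get a non-zero exponential polynomial that vanishes on $S$, with at most $r^\ell$ terms and degree at most $\ell r^2$. This is excluded if $c_n$ is large enough. So adding all the central points gives a $k$-connected inclusion.

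Next take $\varepsilon=1/(64n^2r)$. If each part lay in an affine hyperplane of the span of $\Phi$, then a non-zero polynomial of degree at most $(1+256n^3r)^n$ would vanish on $S$. This is again excluded if $c_n$ is large enough. So some part affinely spans. Hence every vector parallel to $\Phi$ is within $n\varepsilon$ of a translation vector of $\Lambda$.

Let $b\in\Lambda\cap\Phi^\circ$ be a non-central point outside $A$, and put $M:=8nr$. Choose a translation vector $e$ of $\Lambda$ with $|e-(o-b)/M|\leqslant n\varepsilon$. For $M\leqslant j<M+r$ we have
\[
|b+je-o|\leqslant2Mn\varepsilon+rn/M=3/8.
\]
So $e\neq0$ and these $r$ points are central. They now belong to the support, and we can add $b$ by Lemma \ref{lem:turan} and Proposition \ref{prop:add}\,(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:add}]
Put $B':=B\cup\{b\}$ and $A':=A\cup\{b\}$. We first choose positive weights $(\omega_a)_{a\in B'}$, with $\omega_a>\omega_b$ for $a\in B$, such that
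\begin{equation}\label{eq:weights}
p_{a,a'}:=a'-\frac{\omega_{a'}}{\omega_a-\omega_b}\,(a-b)\in\Phi\qquad\text{for all }a\in B,\ a'\in B'.
\end{equation}
Let $\delta>0$ be small and rational. In case (i), take $\omega_{b+je}:=j+\delta$ for $j\geqslant0$. Then $p_{a,a'}=b-\delta e\in\Phi$. In case (ii), take $\omega_b:=\delta$ and $\omega_a:=1$ for $a\in B$. As $\delta\to0$, the point $p_{a,a'}$ tends to $b+a'-a$ if $a'\in B$, and to $b$ if $a'=b$. Both limits lie in $\Phi^\circ$. After rescaling, the weights are integers.

By Lemma \ref{lem:glue}, we may fix the coefficients outside $B'$. So we consider the polynomials $f=f_0+\sum_{a\in B'}z_ax^a$, where $f_0\in\C^{A\setminus B}$ is fixed and some of these $f$ are non-degenerate. The degenerate ones form a hypersurface $\Delta\subset\C^{B'}$, which we may assume to be non-empty. Since $r\leqslant\#B<\#B'$, it suffices to check the hypothesis of Proposition \ref{prop:zariski} with $z_b$ as the last coordinate.

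A face $\Gamma$ that does not contain $\Phi$ is disjoint from $B'$. For such a face, $f_\Gamma$ does not depend on $z$, and hence has no singular zero. So $\Delta$ is the union, over the faces $\Gamma\supset\Phi$, of the projections of the varieties
\[
I_\Gamma:=\{(z,x)\mid x\text{ is a singular zero of }f_\Gamma\}.
\]
Differentiating $f_\Gamma(x)=0$ along $I_\Gamma$ gives $\sum_{a\in B'}x^a\,dz_a=0$. By generic smoothness, the conormal line to $\Delta$ at a general point $z$ is thus spanned by $\sum x^a\,dz_a$, for some $(z,x)$ in some $I_\Gamma$. By continuity, it is enough to check \eqref{eq:secant} for sums of such covectors.

We claim that there is a constant $C_1$ such that, on every $I_\Gamma$,
\begin{equation}\label{eq:location}
\max_{p\in\Phi}|x^p|\leqslant C_1\max_{a\in B'}\,(1+|z_a|)\,|x^a|.
\end{equation}
Here $|x^p|:=\prod|x_i|^{p_i}$ for real $p$. If the claim fails, there are a face $\Gamma\supset\Phi$ and a sequence in $I_\Gamma$ along which $(1+|z_a|)|x^a|/\mu\to0$ for all $a\in B'$, where $\mu:=\max_{p\in\Gamma}|x^p|$. Along a subsequence, the vector $(x^a/\mu)_{a\in A'\cap\Gamma}$ has a non-zero limit. By Section \ref{sec:nondeg}, this limit is given by a face $\Gamma'$ of $\Gamma$ and a point $y\in(\C^\star)^n$. It vanishes on $B'$, so $\Gamma'$ is disjoint from $B'$. Divide the equations $f_\Gamma(x)=x_i\partial_if_\Gamma(x)=0$ by $\mu$ and pass to the limit. The terms with $a\in B'$ disappear, and we find that $y$ is a singular zero of $f_{\Gamma'}$. This is impossible, and the claim follows.

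Now let $T\geqslant1$ and let $(z,x)\in I_\Gamma$ satisfy $|z_a|<T^{\omega_a}$ for all $a\in B'$. By \eqref{eq:location}, there is $a'\in B'$ such that $|x^{p-a'}|\leqslant2C_1T^{\omega_{a'}}$ for all $p\in\Phi$. Taking $p=p_{a,a'}$ from \eqref{eq:weights}, we obtain
\[
|x^{b-a}|\leqslant C_2\,T^{\omega_a-\omega_b}\qquad\text{for all }a\in B,
\]
where $C_2$ does not depend on $T$, $z$ or $x$. A sum of at most $r$ conormal vectors as above has coordinates $\xi(a)=\sum_i\lambda_ix_i^a$, and each $x_i$ satisfies this inequality. As $B$ $r$-controls $b$, we get $T^{\omega_b}|\xi(b)|\leqslant CC_2\max_{a\in B}T^{\omega_a}|\xi(a)|$. This is \eqref{eq:secant}.
\end{proof}

\subsection{Obstructions to connectivity}
It remains to bound $\kappa(A)$ from above. The following lemma is a consequence of the exactness of the Mellin transform, discovered by Gabber and Loeser \cite{GL}. We give a direct proof. Complexes are bounded and algebraically constructible, with complex coefficients.

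\begin{Lemma}\label{lem:mellin}
Let $\cK$ be a complex on $\T:=(\C^\star)^j$. Assume that $H^i(\T,\cK\otimes\cL)=0$ for all $i\leqslant k$ and all local systems $\cL$ of rank one. Then $H^i(\iota^!\cK)=0$ for all $i\leqslant k$, where $\iota$ is the inclusion of any point of $\T$.
\end{Lemma}

\begin{proof}
Let first $j=1$. A perverse sheaf $\cP$ on $\C^\star$ has cohomology only in degrees $-1$ and $0$, by Artin's vanishing theorem. If $\cP\neq0$, then $H^0(\C^\star,\cP\otimes\cL)\neq0$ for some $\cL$. Indeed, the Euler characteristic of $\cP$ is the total dimension of its vanishing cycles. If this is positive, we take $\cL$ trivial. If it is zero, then $\cP$ is a shifted local system, and we choose $\cL$ to cancel an eigenvalue of its monodromy.

The spectral sequence of the perverse cohomology sheaves of $\cK\otimes\cL$ has two adjacent columns, so it degenerates. The hypothesis therefore gives ${}^p\mathcal H^i(\cK)=0$ for $i\leqslant k$. Costalks of perverse sheaves lie in non-negative degrees, and the case $j=1$ follows.

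For $j>1$, write $\T=\T'\times\C^\star$. Let $\rho$ be the second projection and $\iota_s$ the inclusion of $\T'\times\{s\}$. For any $\cL'$ of rank one on $\T'$, the complex $R\rho_*(\cK\otimes\cL')$ satisfies the hypothesis on $\C^\star$. By base change, its costalk at $s$ is $R\Gamma(\T',\iota_s^!\cK\otimes\cL')$. So $\iota_s^!\cK$ satisfies the hypothesis on $\T'$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}\,\textup{(b)}, \textup{(d)} and of the second assertion of Theorem \ref{thm:main}]
We begin with (d). Pass to the finite covering of $C(\C^\star,d)$ that orders the roots. Dividing all roots by the first one splits off a factor $\C^\star$, both from this covering and from the preimage of $\cM_A$. If the Vi\`ete map is $k$-connected, we get a $k$-connected map from a smooth affine variety of dimension $\#A-2$ to the space of $d-1$ ordered distinct points in $\C\setminus\{0,1\}$. The source has no cohomology in degree $\#A-1$. The target has Poincar\'e polynomial $\prod_{i=2}^d(1+it)$, and $\#A-1\leqslant d-1$. Hence $k<\#A-1$.

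For (b), suppose that $\sum_{i=1}^j\lambda_it_i^a=0$ for all $a\in A$, with distinct $t_i\in\C^\star$ and non-zero $\lambda_i$. By (d) we may assume that $j\leqslant d$. Suppose that the Vi\`ete map is $2j$-connected. Let $Y'$ be the finite covering of $\cM_{[d]}$ whose points are polynomials together with an ordered $j$-tuple of distinct roots. Let $Y\subset Y'$ be the preimage of $\cM_A$, and let $\rho:Y'\to\T$ record the chosen roots. Define $\cK$ by the distinguished triangle
\[
\cK\to R\rho_*\C_{Y'}\to R\rho_*\C_Y\xrightarrow{+1}.
\]
The pair $(Y',Y)$ is $2j$-connected, so $H^i(\T,\cK\otimes\cL)=H^i(Y',Y;\rho^*\cL)$ vanishes for $i\leqslant2j$. Apply Lemma \ref{lem:mellin} at the point $t=(t_1,\dots,t_j)$, and let $Y_t\subset Y'_t$ be the fibres over it. We find that the map of cohomology groups with supports
\[
H^i_{Y'_t}(Y')\longrightarrow H^i_{Y_t}(Y)
\]
is bijective for $i<2j$ and injective for $i=2j$.

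For a non-empty closed subvariety of codimension $c$ in a smooth variety, the cohomology with supports first appears in degree $2c$. The fibre $Y'_t$ is non-empty and has codimension $j$. So $Y_t$ is non-empty and also has codimension $j$. But $Y_t$ is open in the affine space of monic $f\in\C^A$ with $f(t_1)=\dots=f(t_j)=0$. These equations satisfy the relation $\sum\lambda_if(t_i)=0$, so the codimension of $Y_t$ is less than $j$. This contradiction proves (b).

Finally, let $z:=\cov(A)$ and let $a_l+m_l\Z$, for $1\leqslant l\leqslant z$, be progressions that cover $A$ but not $[d]$. The function
\[
a\longmapsto\prod_{l=1}^z\big(e^{2\pi i(a-a_l)/m_l}-1\big)
\]
is a non-zero exponential sum with at most $2^z$ terms, and it vanishes on $A$. By (b), we have $\kappa(A)<2^{z+1}$.
\end{proof}

\end{document}
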